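\documentclass[11pt, reqno]{amsart}
\usepackage[left=3.2cm, right=3.2cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\renewcommand{\Re}{\operatorname{Re}}

\title[Steklov eigenvalues of algebraic domains]{Two-sided bounds for Steklov eigenvalues of algebraic domains in the plane via the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 58C40, 14P05}
\keywords{Steklov problem, Neumann problem, real algebraic curve, degree, lower bounds}

\begin{document}
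\begin{abstract}
Let $\Omega$ be a Lipschitz domain in the plane whose boundary lies on an algebraic curve of degree $d$. We determine its Steklov eigenvalue $\sigma_k(\Omega)$ up to absolute constants for every $k\geq Cd^2\log^2d$, in terms of the perimeter and of a packing number for thin strips. No bound on the curvature, the reach or the width of necks is assumed. We also prove a uniform Weyl estimate for the Neumann problem, which shows that at most $Cd^2\log^2 d$ Neumann eigenvalues can be small. In both results the dependence on $d$ is optimal up to the logarithmic factor.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded, connected open set with Lipschitz boundary $\Sigma$. The Steklov problem asks for a non-zero function $f$ with $\Delta f=0$ in $\Omega$ and $\partial_\nu f=\sigma f$ on $\Sigma$. Its eigenvalues, counted with multiplicity, are
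$$0=\sigma_0(\Omega)<\sigma_1(\Omega)\leq\sigma_2(\Omega)\leq\cdots\to+\infty.$$
When $\Sigma$ is smooth, $\sigma_k(\Omega)=\pi k/|\Sigma|+O(1)$ as $k\to\infty$ (see \cite{CGGS}). This formula does not say for which $k$ the leading term has the correct size, nor what happens before then.

Upper bounds of the expected order are known in great generality. Colbois and Gittins \cite{CG} proved them for submanifolds of Euclidean space, with constants involving the injectivity radius of the boundary and the intersection indices. The intersection index is the largest number of points in which a transverse plane of complementary dimension meets the submanifold. It had been used for the Laplacian by Colbois, Dryden and El Soufi \cite{CDES}. Both papers single out algebraic submanifolds, for which the degree controls the index but not the curvature. In the plane, Girouard, Karpukhin and Lagac\'e \cite{GKL} obtained the sharp inequality
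\begin{equation}\label{eq:GKL}
\sigma_k(\Omega)\,|\Sigma|\leq 8\pi k .
\end{equation}

Lower bounds have required more information. Those in \cite{PS,CGH} depend on the curvature of the boundary and on the width of a collar. Those in \cite{HM,CCH} involve Cheeger constants or other eigenvalues, and the introduction of \cite{CCH} surveys further results. Two-sided geometric bounds for low eigenvalues of hyperbolic surfaces are proved in \cite{HMP}.

Our first goal is a lower bound for algebraic domains that is as robust as the upper bounds above, and that is matched by an upper bound. Thin passages are known to produce small eigenvalues \cite{GP,DGMRV}, so they have to enter the answer.

\begin{defi}\label{def:main}
An \emph{algebraic domain of degree at most $d$} is a bounded, connected open set $\Omega\subset\R^2$, equal to the interior of its closure, whose boundary $\Sigma$ lies in the zero set of a non-zero polynomial of degree at most $d$.

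A \emph{strip} of $\Omega$ is a subset of $\Omega$ which, in some orthonormal coordinates, has the form
$$S=\{(x,y): x\in J,\ g(x)<y<h(x)\},$$
where $J$ is an open interval and $g<h$ are continuous functions whose graphs lie in $\Sigma$. These graphs are the \emph{walls} of $S$, and $h-g$ is its \emph{width}. We put $\theta(S)=|J|^{-2}\sup_J(h-g)$ and
$$\tau_k(\Omega)=\inf\Big\{\max_{0\leq j\leq k}\theta(S_j):\ S_0,\dots,S_k \text{ are pairwise disjoint strips of }\Omega\Big\}.$$
\end{defi}

Throughout, $d\geq2$, and $c$, $C$, $C_0$ are positive absolute constants. The values of $c$ and $C$ may change from line to line. The main theorem states that, after the first $C_0d^2\log^2d$ eigenvalues, strips are the only obstruction to a converse of \eqref{eq:GKL}.

\begin{thm}\label{thm:S}
Let $\Omega$ be an algebraic domain of degree at most $d$ with Lipschitz boundary $\Sigma$. For every $k\geq C_0\,d^2\log^2d$,
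\begin{equation}\label{eq:main}
c\,\min\Big\{\frac{k}{|\Sigma|},\,\tau_k(\Omega)\Big\}\ \leq\ \sigma_k(\Omega)\ \leq\ C\,\min\Big\{\frac{k}{|\Sigma|},\,\tau_k(\Omega)\Big\}.
\end{equation}
\end{thm}

\begin{rem}
The constants depend neither on $d$ nor on the Lipschitz character of $\Sigma$. The upper bound follows from \eqref{eq:GKL} and a known choice of test functions, so the new part is the lower bound. In Section \ref{s:4} we show that it can fail for all $1\leq k\leq cd^2$. In Section \ref{s:5} we show that the degree cannot be replaced by the intersection index.
\end{rem}

There is also a lower bound in terms of an integral over lines. For $\phi\in[0,\pi)$, let $T_\phi=\int_\R\sum_I|I|^{-1/2}\,dp$, where $I$ runs over the components of the intersection of $\Omega$ with the line of direction $\phi$ at signed distance $p$ from the origin. Let $T$ be the mean of $T_\phi$ over $\phi$.

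\begin{cor}\label{cor:chord}
Under the assumptions of Theorem \ref{thm:S},
$$\sigma_k(\Omega)\geq c\,\min\Big\{\frac{k}{|\Sigma|},\frac{k^2}{T^2}\Big\}.$$
In particular, $ck\leq\sigma_k(\Omega)|\Sigma|\leq8\pi k$ for $k\geq\max\{C_0d^2\log^2d,\ T^2/|\Sigma|\}$.
\end{cor}

Our second goal concerns the Neumann eigenvalues $0=\mu_0\leq\mu_1\leq\cdots$ of $\Omega$. Gromov \cite{Gro} showed that the number of small Laplace eigenvalues of a semialgebraic set can be estimated by its degree. A plane curve of degree $d$ bounds $O(d^2)$ regions, and one may hope for the same bound on the number of regions that are only almost disconnected from each other. We prove this up to a logarithmic factor. Cusps are allowed. Write $N_\Omega(\lambda)=\#\{k:\mu_k<\lambda\}$.

\begin{thm}\label{thm:N}
For each $\epsilon>0$ there is a constant $C_\epsilon$, depending only on $\epsilon$, such that for every algebraic domain $\Omega$ of degree at most $d$ and every $\lambda>0$,
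$$\Big|N_\Omega(\lambda)-\frac{|\Omega|\lambda}{4\pi}\Big|\leq\epsilon|\Omega|\lambda+C_\epsilon\big(|\Sigma|\sqrt\lambda+d^2\log^2d\big).$$
\end{thm}

If $\Omega$ lies in a unit square, then $|\Sigma|\leq Cd$ by Crofton's formula, and we obtain the following.

\begin{cor}
Let $\Omega$ be an algebraic domain of degree at most $d$ in a unit square. Then $\mu_k(\Omega)\geq ck$ for all $k\geq Cd^2\log^2d$.
\end{cor}

Both theorems rest on a result about real algebraic curves. We call a positive function $w$ on an interval \emph{almost monotone} if $u\leq w\leq e^2u$ for some continuous monotone function $u$. A \emph{branch} of a real polynomial $P(x,y)$ is a continuous real function $g$ on an open interval such that $P=0$ and $P_y\neq0$ on its graph.

\begin{thm}\label{thm:osc}
Let $P$ be a square-free real polynomial of degree $d$ in which $y^d$ has a non-zero coefficient. For $i=1,\dots,m$, let $g_i<h_i$ be branches of $P$ on a bounded interval $J_i$. Suppose that no point lies on more than two of the $2m$ graphs. Then the $J_i$ can be cut into at most $C(m+d^2)\log^2d$ intervals in total, on each of which $h_i-g_i$ is almost monotone.
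\end{thm}

Counting the critical points of the functions $h_i-g_i$ by B\'ezout's theorem only gives the order $d^3$. A generic complex curve even has of the order of $d^4$ bottlenecks \cite{DEW}. Theorem \ref{thm:osc} says that far fewer pronounced necks can occur, even though they may occur at arbitrarily many scales.

The proof continues the branches to complex discs and annuli, an idea taken from the analytic parametrisations of Yomdin \cite{Yom} and the complex cells of Binyamini and Novikov \cite{BN}. The main point is to do so with only $O(m+d^2)$ pieces. For this we charge each obstruction to the Euler characteristic of the complex curve. The passage from subgraphs to Neumann eigenvalues is in the spirit of Netrusov and Safarov \cite{NS}.

\begin{rem}
Two questions remain open. We do not know whether the factor $\log^2d$ can be removed. We also do not treat curved surfaces or higher dimensions. Our argument uses that the difference of two distinct branches has no complex zeros away from $\{P=P_y=0\}$, and we have found no substitute for this fact in those settings.
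\end{rem}

\subsection*{Organisation of the paper}
Section \ref{s:2} contains the variational principles and three local estimates. In Section \ref{s:3} we prove Theorem \ref{thm:osc}, then Theorem \ref{thm:N}, and then Theorem \ref{thm:S} and Corollary \ref{cor:chord}. Sections \ref{s:4} and \ref{s:5} contain the examples.

\section{Some general facts about the Steklov and Neumann problems}\label{s:2}

The Steklov eigenvalues are given by
$$\sigma_k(\Omega)=\min_{E}\ \max_{0\neq f\in E}\ \frac{\int_\Omega|\nabla f|^2}{\int_\Sigma f^2},$$
where $E$ runs over the subspaces of $H^1(\Omega)$ of dimension $k+1$. Consequently, if $\Lambda\int_\Sigma f^2\leq\int_\Omega|\nabla f|^2$ on a subspace of codimension at most $k$, then $\sigma_k(\Omega)\geq\Lambda$.

For an arbitrary bounded open set we define $\mu_k$ by the corresponding inf--sup formula, with $\int_\Omega f^2$ in the denominator. If $\Omega$ is the disjoint union of open sets $U_i$ and a null set, then $N_\Omega\leq\sum_i N_{U_i}$. Moreover, $N_\Omega$ is at least the sum of the Dirichlet counting functions of the $U_i$.

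The first lemma uses the test functions for thin passages from \cite{GP}.

\begin{lemma}\label{lem:strip}
If $\Sigma$ is Lipschitz, then $\sigma_k(\Omega)\leq\frac{\pi^2}{2}\tau_k(\Omega)$ for all $k\geq0$.
\end{lemma}
\begin{proof}
Given a strip $S$ over $J=(a,b)$, let $f=\sin\big(\pi(x-a)/|J|\big)$ on $S$ and $f=0$ elsewhere. The set $\Omega\cap\partial S$ lies in the lines $x=a$ and $x=b$, so $f\in H^1(\Omega)$. We have $\int_\Omega|\nabla f|^2\leq\frac{\pi^2}{2}\theta(S)|J|$, and the two walls give $\int_\Sigma f^2\geq|J|$. Disjoint strips give functions that are orthogonal for both quadratic forms.
\end{proof}

The second lemma expresses that a parabolic cusp is critical for the Steklov problem, as is known from \cite{NT}.

\begin{lemma}\label{lem:cusp}
Let $0<L\leq1/\tau$ and $E=\{0<x<L,\ 0<y<\tau x^2\}$. For every Lipschitz function $f$ on $\overline E$,
$$\min_{\alpha\in\R}\int_0^L|f(x,0)-\alpha|^2\,dx\leq\frac{42}{\tau}\int_E|\nabla f|^2 .$$
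\end{lemma}
\begin{proof}
Let $\bar f(x)=\int_0^1f(x,s\tau x^2)\,ds$. Since $\tau x\leq1$, the Cauchy--Schwarz inequality gives
$$|f(x,0)-\bar f(x)|^2\leq\frac1\tau\int_0^{\tau x^2}|\nabla f|^2dy,\qquad x^2|\bar f'(x)|^2\leq\frac5\tau\int_0^{\tau x^2}|\nabla f|^2dy .$$
Now apply Hardy's inequality $\int_0^L|\bar f-\bar f(L)|^2\leq4\int_0^Lx^2|\bar f'|^2$.
\end{proof}

A \emph{cell} is a set which, in some orthonormal coordinates, has the form $\{x\in J,\ g(x)<y<g(x)+w(x)\}$, where $g$ is $1$-Lipschitz and $w$ is continuous and almost monotone. The shear $(x,y)\mapsto(x,y-g(x))$ preserves area and changes $|\nabla f|^2$ by a factor of at most $3$.

\begin{lemma}\label{lem:cell}
A cell $U$ of diameter at most $r$ satisfies $\mu_1(U)\geq c/r^2$.
\end{lemma}
\begin{proof}
After a shear and a reflection, $g=0$ and $u\leq w\leq e^2u$ with $u$ non-decreasing. Let $U_0=\{x\in J,\ 0<y<u(x)\}$. Two points $p=(x,y)$ and $p'=(x',y')$ of $U_0$ with $x<x'$ are joined in $U_0$ by two segments meeting at $(x',y)$. Hence $|f(p)-f(p')|^2$ is at most $2r$ times the sum of $\int f_x^2$ over the row of $p$ and $\int f_y^2$ over the column of $p'$. Integrating in $p$ and $p'$ gives
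$$\int_{U_0}|f-\alpha|^2\leq2r^2\int_{U_0}|\nabla f|^2,$$
where $\alpha$ is the mean of $f$ on $U_0$. To conclude, integrate in $x$ the inequality
\[\int_0^{w}|f-\alpha|^2dy\leq2e^2\int_0^{u}|f-\alpha|^2dy+2r^2\int_0^wf_y^2\,dy.\qedhere\]
\end{proof}

\section{Two-sided bounds for algebraic domains}\label{s:3}

Let $P$ be as in Theorem \ref{thm:osc}. We write
$$Z=\{P=0\}\subset\C^2,\qquad F=Z\cap\{P_y=0\},\qquad X=Z\setminus F,\qquad\pi(z,y)=z .$$
The map $\pi:Z\to\C$ is proper, and $\pi:X\to\C$ is a local biholomorphism. For $b=(z_0,y_0)\in Z$, let $m_b$ be the multiplicity of $y_0$ as a root of $P(z_0,\cdot)$. The discriminant of $P$ in $y$ is a non-zero polynomial of degree at most $d(d-1)$, and it vanishes at $z_0$ to order at least $\sum_{\pi(b)=z_0}(m_b-1)$. Therefore
\begin{equation}\label{eq:mult}
\sum_{b\in F}(m_b-1)\leq d^2,\qquad\sum_{b\in F}m_b\leq2d^2 .
\end{equation}
Each component $X'$ of $X$ is a compact surface with finitely many punctures. If $\pi$ has degree $d'$ on $X'$, then
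$$\chi(X')=d'-\sum_{z\in\pi(F)}\big(d'-\#(X'\cap\pi^{-1}(z))\big).$$
Summed over all components, the subtracted terms equal $\sum_{b\in F}m_b$. Hence
\begin{equation}\label{eq:euler}
\sum_{X'}\max\{0,-\chi(X')\}\leq2d^2 .
\end{equation}

By a \emph{section} over an open set of $\C$ we mean a holomorphic function whose graph lies in $X$.

\subsection{Proof of Theorem \ref{thm:osc}}
We first treat a disc and an annulus. The derivative bound for multivalent functions without zeros in the next lemma is classical \cite{Hay}.

\begin{lemma}\label{lem:val}
Let $y_1\not\equiv y_2$ be sections over a connected open set. Then $w=y_2-y_1$ has no zeros, and it is either constant or takes each value at most $d^2$ times. Moreover, if $G$ is holomorphic on a disc $D(s,\ell)$ and $e^G$ takes each value at most $d^2$ times, then $|G'(s)|\leq Cd^2/\ell$.
\end{lemma}
\begin{proof}
The set where $y_1=y_2$ is closed, and it is open by the implicit function theorem. So it is empty.

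Let $Q(z,t)=\prod_{i,j}(t-\eta_i+\eta_j)$, where $\eta_1,\dots,\eta_d$ are the roots of $P(z,\cdot)$. This is a non-zero polynomial. It has degree at most $d^2$ in $z$, because $\eta_i=O(|z|)$ at infinity. Some irreducible factor $Q_0$ of $Q$ satisfies $Q_0(z,w(z))\equiv0$. If $Q_0(\cdot,t_0)\equiv0$, then $Q_0$ is a multiple of $t-t_0$ and $w$ is constant. Otherwise the equation $w=t_0$ has at most $d^2$ solutions.

Finally, by Bloch's theorem the image of $G$ contains a disc of radius $c\ell|G'(s)|$. This disc cannot contain $d^2+1$ points that differ by multiples of $2\pi i$.
\end{proof}

\begin{lemma}\label{lem:log}
Let $G$ be holomorphic and real on the real axis, and let $B\geq2$.
\begin{enumerate}
\item[(i)] If $x_0\in\R$ and $|G'|\leq B/\ell$ on $D(x_0,2\ell)$, then $(x_0-\ell,x_0+\ell)$ can be cut into at most $C\log B$ intervals on which $e^G$ is almost monotone.
\item[(ii)] Suppose that $|G'|\leq B$ on a band $s_0<\Re s<s_1$, where $s_0=-\infty$ is allowed, and that $G'$ has period $2\pi iq$ with $q\geq1$. Then $(s_0+\frac13,s_1-\frac13)$ can be cut into at most $C\log^2(Bq)$ intervals on which $e^G$ is almost monotone.
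\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Cauchy's estimates, the Taylor polynomial of $G$ of degree $n$ differs from $G$ by at most $2^{1-n}B$ on the interval. Take $n=\lceil\log_2(2B)\rceil$ and cut at the critical points of this polynomial.

(ii) Expand $G'(s)=\sum_{n\in\Z}c_ne^{ns/q}$. For real $s$ at distance $\delta$ from the boundary of the band, $|c_ne^{ns/q}|\leq Be^{-|n|\delta/q}$. Let $\delta_0=q\log(8Bq)$. Where $\delta\geq\delta_0$ we have $|G'-c_0|\leq4Be^{-\delta/q}$, and the integral of this bound is at most $1$. So $G$ is within $1$ of an affine function there.

The set where $\frac13\leq\delta\leq\delta_0$ is covered by $C\log\delta_0$ intervals $(x_0-\ell,x_0+\ell)$ such that $\ell\leq\delta_0$ and $D(x_0,2\ell)$ lies in the band. Apply (i) to each of them, with $B\delta_0$ in place of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
After a homothety, $\pi(F)$ and all the $J_i$ lie in $D(0,\frac12)$.

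Consider a pair of branches $g<h$. We call an interval $J$ \emph{short} if both branches extend to sections over the disc of radius $2|J|$ centred at the midpoint of $J$. By Lemma \ref{lem:val} and Lemma \ref{lem:log}(i), applied to $G=\log(h-g)$, a short interval can be cut into $C\log d$ intervals on which $h-g$ is almost monotone.

\medskip\noindent\emph{Step 1: nearest singularities.}
Let $\Gamma$ be a component of $X\cap\R^2$. It is the graph of a branch $y$ on a maximal interval $I$. For $x\in I$, let $\rho(x)\in(0,\infty]$ be the largest radius such that $y$ extends to a section over $D(x,\rho(x))$. These extensions agree on overlaps, since the discs have real centres.

If $\rho(x)<\infty$, the extension is continuous on the closed disc, and its graph tends to a point of $F$ at some boundary point $\beta$. Let $B_\Gamma$ be the set of all such $\beta$, for all $x\in I$. The disc contains the vertical segment from $\Re\beta$ to $\beta$ if $\beta\notin\R$, and an end of $I$ if $\beta\in\R$. So the limit at $\beta$ does not depend on the disc. No point of $B_\Gamma$ lies inside any of the discs, and therefore
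$$\rho(x)=\operatorname{dist}(x,B_\Gamma).$$

At most $m_b$ lifts of a given segment can tend to a point $b\in F$. Applying this to horizontal segments and using \eqref{eq:mult}, we see that there are at most $d+2d^2$ components $\Gamma$. Each has at most two real points in $B_\Gamma$, namely the endpoints of $I$. A non-real $\beta\in B_\Gamma$ gives a lift of the vertical segment from $\Re\beta$ to $\beta$ that starts on $\Gamma$ and tends to $F$, and this lift determines $\Gamma$. Hence $\sum_\Gamma\#B_\Gamma\leq Cd^2$.

Cut each $\Gamma$ where the nearest point of $B_\Gamma$ changes, and over the points $\Re\beta$. Each cut affects at most two of the given graphs. We are left with $C(m+d^2)$ pairs of branches. For each of them the two radii have the form $\rho_1=|x-\beta_1|$ and $\rho_2=|x-\beta_2|$ with $\beta_1,\beta_2$ fixed, where we allow $\beta_i=\infty$. The function $\rho_1^2-\rho_2^2$ is affine when both are finite. So after one more cut and a relabelling, $\rho_1\leq\rho_2$.

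\medskip\noindent\emph{Step 2: reduction to intervals with a centre.}
If $\beta_1=\infty$, the interval is short. Otherwise it lies on one side of $a=\Re\beta_1$. The two sides are treated in the same way, so we only consider the pairs for which $t=x-a$ is positive.

Let $t_i=|\beta_i-a|$. Since $\rho_2\geq\rho_1\geq\max\{t,t_1\}$, the parts of the interval where $t\leq100t_1$ or $t_2/100\leq t\leq100t_2$ are covered by $C$ short intervals. So is any part on which $t$ varies by a bounded factor. What remains consists of at most two intervals
$$J=\{r<t<R\},\qquad 0\leq r<R\leq1 .$$
On such an interval each of the two branches is of one of the following types:
\begin{itemize}
\item \emph{far}: it extends to a section over $D(a,10R)$;
\item \emph{near}: its radius is $|x-\beta|$, where $|\beta-a|\leq r/100$.
\end{itemize}

Call $j\in\Z$ \emph{admissible} for $J$ if $[2^{j-3},2^{j+3}]\subset(r,R)$, and let
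$$A_j=\{z\in\C:2^{j-1}<|z-a|<2^{j+1}\}.$$
An admissible $j$ is \emph{bad} for a near branch if the component of $Z\cap\pi^{-1}(A_j)$ containing this branch meets $F$.

\medskip\noindent\emph{Step 3: there are at most $Cd^2$ bad triples (interval, near branch, $j$).}
We use shifted dyadic grids to surround each bad annulus by two circles. For $0\leq l<401$, let $\mathcal D_l$ consist of the intervals $l/401+2^{-n}(i,i+1)$ with $n\geq0$ and $i\in\Z$.

Fix a bad triple, and note that $2^{j+3}\leq1$. Multiplication by $2$ permutes the residues modulo $401$. So we can choose $l$ such that the relative position of $a$ in its interval of $\mathcal D_l$ of length $2^{j+3}$ is within $1/401$ of $1/3$. Since $16/3\equiv1/3$ modulo $1$, its relative position in the interval of length $2^{j-1}$ is then within $16/401$ of $1/3$. Let $D$ and $D'$ be the discs whose diameters are the smaller and the larger of these intervals. Then
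$$\beta\in D,\qquad\overline{A_j}\subset D'\setminus\overline D,$$
and the right endpoints of both diameters lie in $\{2^{j-3}<t<2^{j+3}\}$.

It suffices to bound any finite family of bad triples with the same $l$. The corresponding discs are nested or disjoint. Decrease each radius by a small amount that depends only on the radius and is larger for smaller discs. We can do this so that the properties above persist, and so that the boundary circles avoid $\pi(F)$ and are pairwise disjoint or equal.

For each triple, let $\gamma$ and $\gamma'$ be the components of $Z\cap\pi^{-1}(\partial D)$ and $Z\cap\pi^{-1}(\partial D')$ that meet the branch over the right endpoints. Let $\alpha$ be the arc of the branch between these two points. The curves $\gamma,\gamma'$ from all the triples form a finite family $\mathcal C$ of disjoint simple closed curves in $X$. Complex conjugation maps each of them to itself and reverses its orientation. So each has exactly two real points.

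\smallskip
(a) \emph{No curve of $\mathcal C$ bounds a disc in $X$.} Suppose that $\gamma$ does. By the maximum principle, $\pi$ maps that disc onto $\overline D$ as a covering, hence homeomorphically. The inverse is a section over $D$. It agrees with the branch near the right endpoint $x_+$, and so on the convex set $D\cap D(x_+,\rho(x_+))$. But $\beta\in D$ lies in the closure of this set, and the branch tends to $F$ at $\beta$. This is a contradiction. The same argument applies to $\gamma'$.

\smallskip
(b) \emph{There are few exceptional arcs.} Cut $X$ along $\mathcal C$, and consider the pieces $W$ adjacent to at least one curve. By (a), each has $\chi(W)\leq0$. By \eqref{eq:euler}, $\sum_W|\chi(W)|\leq2d^2$. Call an arc of $X\cap\R^2$ \emph{exceptional} if it lies in a piece with $\chi(W)<0$ and has both ends on $\partial W$. Such a piece has at most $2-\chi(W)\leq3|\chi(W)|$ boundary curves, and each of them carries two real points. So there are at most $6d^2$ exceptional arcs.

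\smallskip
(c) \emph{Each $\alpha$ contains an exceptional arc.} Suppose not. Then every piece that $\alpha$ enters has $\chi=0$, so it is an annulus between two curves or a punctured disc. On entering a punctured disc, $\alpha$ returns to the same curve. Thus $\gamma$ and $\gamma'$ are joined by a chain of annuli, and they bound a compact annulus $\mathcal A\subset X$.

By the maximum principle, $\pi(\mathcal A)\subset\overline{D'}$. So $\mathcal A$ lies on the inner side of $\gamma'$. Give $\gamma$ and $\gamma'$ the boundary orientation of $\mathcal A$, and let $q$ and $q'$ be their signed degrees over $\partial D$ and $\partial D'$. The Gauss--Bonnet formula for the flat metric $\pi^*|dz|^2$ gives
$$q+q'=\chi(\mathcal A)=0.$$
By the argument principle, no point of $D$ has a preimage in $\mathcal A$. Therefore the interior of $\mathcal A$ lies over $D'\setminus\overline D$, and it is open and closed in $Z\cap\pi^{-1}(D'\setminus\overline D)$. It contains the points of $\alpha$ close to $\gamma'$, and hence the whole interior of $\alpha$. Since $\mathcal A$ does not meet $F$, the index $j$ is not bad. This contradiction proves (c).

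\smallskip
A point lies on at most two of the graphs. On each of them, it belongs to $\alpha$ for at most seven values of $j$. By (b) and (c), the family has at most $84d^2$ triples. Summing over $l$ completes Step 3.

\medskip\noindent\emph{Step 4: conclusion.}
Let $J$ be an interval from Step 2, and let $n_J$ be the number of $j$ that are bad for one of its branches. The other admissible $j$ form at most $n_J+1$ runs $j_0\leq j\leq j_1$ of consecutive integers, where $j_0=-\infty$ is possible. The complement in $J$ of the intervals $\{2^{j_0}<t<2^{j_1}\}$ is covered by $C(n_J+1)$ short intervals.

Fix a run. For each $j$ in it, both branches lie on finite unbranched coverings of $A_j$ contained in $X$, of degree at most $d$. So, as functions of $s=\log(z-a)$, they extend holomorphically to the band
$$(j_0-1)\log2<\Re s<(j_1+1)\log2,$$
with values in $X$. These extensions have a common period $2\pi iq$ with $q\leq d^2$. By Lemma \ref{lem:val} their difference has no zeros, so it equals $e^G$ with $G$ holomorphic and real on the real axis. The exponential map is injective on discs of radius $\frac13$. So the same lemma gives $|G'|\leq Cd^2$ at distance at least $\frac13$ from the boundary of the band. Since $\log2>\frac23$, Lemma \ref{lem:log}(ii) cuts $\{2^{j_0}<t<2^{j_1}\}$ into $C\log^2d$ intervals on which the difference is almost monotone.

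By Step 3, $\sum_J(n_J+1)\leq C(m+d^2)$, and the theorem follows.
\end{proof}

\subsection{Decomposition into strips}\label{ss:dec}
Let $\Omega$ be an algebraic domain whose boundary lies in $\{P=0\}$. We may assume that $P$ is square-free of degree $d$. Choose orthonormal coordinates in which the leading form of $P$ does not vanish at $(1,0)$, $(0,1)$ or $(1,\pm1)$. This excludes only finitely many rotations.

Then $P$ has no common factor with $P_x$, $P_y$ or $P_x\pm P_y$. Indeed, an irreducible common factor of $P$ and a directional derivative of $P$ would be constant in that direction. By B\'ezout's theorem, the set
$$\B_0=\Sigma\cap\{P_xP_y(P_x^2-P_y^2)=0\}$$
has at most $4d^2$ points. Near any other point of $\Sigma$, the boundary coincides with the smooth curve $\{P=0\}$ and $\Omega$ lies on one side of it. This is because $\Omega$ is the interior of its closure.

A \emph{chord} is a component of the intersection of $\Omega$ with a line. Given a finite set $\B$ with $\B_0\subset\B\subset\Sigma$, remove from $\Omega$ the vertical chords that have an endpoint in $\B$. The remaining chords vary analytically with $x$. So the remaining components are strips, which we call vertical, and their walls avoid $\B$.

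The closed left side of each of these strips contains a point of $\B$, since otherwise the strip could be continued. A point $b$ lies on the left side of at most $m_b+1$ strips. By \eqref{eq:mult}, there are at most $2\#\B+d^2$ strips. The slope of a wall avoids $0$ and $\pm1$. So each wall is monotone, and it is either \emph{flat} (slope in $(-1,1)$) or \emph{steep}. Exchanging $x$ and $y$ gives a decomposition into horizontal strips with the same properties.

\begin{prop}\label{prop:dec}
There is a set $\B_1$ with $\B_0\subset\B_1\subset\Sigma$ and $\#\B_1\leq Cd^2\log^2d$ such that every vertical or horizontal strip whose walls avoid $\B_1$ has almost monotone width.
\end{prop}
\begin{proof}
Apply Theorem \ref{thm:osc} to the walls of the $O(d^2)$ vertical strips determined by $\B_0$. Add to $\B_0$ the points of the two walls over each resulting cut. A vertical strip whose walls avoid this set meets no removed chord and no cut, so it lies in one of the pieces. Do the same in the horizontal direction.
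\end{proof}

\subsection{Proof of Theorem \ref{thm:N}}
Take a grid of squares of side $r=c_1/\sqrt\lambda$ whose lines avoid $\B_1$, where $c_1$ is a small absolute constant. Up to a finite set, $\Sigma$ consists of $O(d^2)$ monotone arcs. So $\Sigma$ meets the grid lines in at most $C(d^2+|\Sigma|/r)$ points, and the same bound holds for the number of squares that it meets. Let $\B$ consist of $\B_1$ and these points.

For each square $Q$ meeting $\Sigma$, cut $\Omega\cap Q$ along its vertical chords with an endpoint in $\B$. As in Subsection \ref{ss:dec}, we obtain at most $C(d^2\log^2d+|\Sigma|/r)$ pieces in total. Each has the form $\{a<x<b,\ g<y<h\}$, and each wall is either an arc of $\Sigma\setminus\B$ or part of a horizontal side of $Q$. We count the latter as flat. Every piece splits into at most three cells, as follows.
\begin{itemize}
\item Suppose that both walls are flat. If both lie in $\Sigma$, then $h-g$ is almost monotone by Proposition \ref{prop:dec}. Otherwise $h-g$ is monotone.
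\item If one wall is flat and the other is steep, then $h'-g'$ has constant sign, and the piece is a cell.
\item If both walls are steep and their slopes have opposite signs, a horizontal line through the narrow end splits the piece into two cells.
\item Suppose that both walls are steep and their slopes have the same sign, say positive. Cut at the heights $h(a)$ and $g(b)$. With $x$ and $y$ exchanged, each of the at most three parts is as in the first case.
\end{itemize}
By Lemma \ref{lem:cell} and the choice of $c_1$, each cell $U$ has $N_U(\lambda)\leq1$. The same holds for each square of the grid.

Now group the squares into blocks of side $nr$. Choose $n=n(\epsilon)$ so large that the Dirichlet and Neumann counting functions of a block at $\lambda$ both differ from $(nr)^2\lambda/4\pi$ by at most $\epsilon(nr)^2\lambda$. At most $C(d^2+|\Sigma|/r)$ blocks meet $\Sigma$. Together they contain at most $C_\epsilon(d^2+|\Sigma|\sqrt\lambda)$ squares, and their total area times $\lambda$ obeys the same bound.

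For the upper bound on $N_\Omega(\lambda)$, use Neumann bracketing with the blocks contained in $\Omega$, the remaining squares contained in $\Omega$, and the cells. For the lower bound, use Dirichlet bracketing with the blocks contained in $\Omega$.\qed

\subsection{Proof of Theorem \ref{thm:S}}
The upper bound follows from \eqref{eq:GKL} and Lemma \ref{lem:strip}.

For the lower bound, take the vertical and horizontal decompositions determined by $\B_1$. They have at most $Cd^2\log^2d$ strips, all of almost monotone width. With finitely many exceptions, every point of $\Sigma$ lies on exactly one flat wall of one of these strips. The flat walls fall into four classes, according to the direction of the strip and the side on which the wall lies. The strips in each class are disjoint.

Fix $\tau>0$ and a flat wall. After reflections, it is the lower wall $y=g(x)$ of a strip over $(a,b)$ whose width satisfies $u\leq w\leq e^2u$, with $u$ continuous and non-decreasing. Put $a_0=a$. While $a_i<b$, let $a_{i+1}$ be the largest number not exceeding $\min\{b,a_i+1/\tau\}$ such that
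\begin{equation}\label{eq:stop}
u(x)\geq\tau(x-a_i)^2\qquad\text{for } a_i<x<a_{i+1}.
\end{equation}

We have $a_1>a_0$. Otherwise $u(x)<\tau(x-a)^2$ for values of $x$ arbitrarily close to $a$. The substrips over the intervals $(\frac{a+x}2,x)$ would then include infinitely many disjoint strips with $\theta\leq4e^2\tau$. By Lemma \ref{lem:strip}, the whole Steklov spectrum would be bounded, which is false. All later steps but the last have length at least $\min\{1/\tau,\sqrt{u(a_1)/\tau}\}$, so the process ends.

Each interval $(a_i,a_{i+1})$ is of one of three kinds:
\begin{enumerate}
\item it is the last interval of its wall;
\item it has length $1/\tau$;
\item $u(a_{i+1})=\tau(a_{i+1}-a_i)^2$, so that the substrip over it has $\theta\leq e^2\tau$.
\end{enumerate}
Let $\nu$ be the number of intervals of the third kind, counted over all flat walls. The total number of intervals is at most
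\begin{equation}\label{eq:count}
Cd^2\log^2d+\tau|\Sigma|+\nu .
\end{equation}

By \eqref{eq:stop}, the strip contains the sheared cusp
$$E_i=\{a_i<x<a_{i+1},\ 0<y-g(x)<\tau(x-a_i)^2\}.$$
Suppose that $f\in H^1(\Omega)$ and that $f(x,g(x))$ has mean zero on $(a_i,a_{i+1})$. Lipschitz functions are dense in $H^1(\Omega)$ and $|g'|<1$. So Lemma \ref{lem:cusp} bounds the integral of $f^2$ over this part of the wall by $C\tau^{-1}\int_{E_i}|\nabla f|^2$. A point of $\Omega$ lies in at most four of the cusps. Hence, if $f$ has mean zero on every interval,
$$\int_\Sigma f^2\leq\frac C\tau\int_\Omega|\nabla f|^2 .$$
It follows that
\begin{equation}\label{eq:key}
\sigma_k(\Omega)\geq c\tau\qquad\text{whenever $k$ is at least the quantity \eqref{eq:count}.}
\end{equation}

Choose $C_0$ so large that $k\geq C_0d^2\log^2d$ makes the first term of \eqref{eq:count} at most $k/3$, and forces $k\geq12$. Let $k'=\lfloor k/12\rfloor$. By Lemma \ref{lem:strip}, $\tau_{k'}(\Omega)>0$. Take
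$$\tau=\min\Big\{\frac{k}{3|\Sigma|},\ \frac{\tau_{k'}(\Omega)}{2e^2}\Big\}.$$
There are no $k'+1$ disjoint strips with $\theta\leq e^2\tau$. So each class contributes at most $k'$ intervals of the third kind, and $\nu\leq4k'\leq k/3$. By \eqref{eq:key}, $\sigma_k(\Omega)\geq c\tau$.

Finally, cutting each of $k'+1$ strips into twelve substrips over intervals of equal length shows that $\tau_k(\Omega)\leq144\,\tau_{k'}(\Omega)$. This proves \eqref{eq:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor:chord}]
We may assume that $T<\infty$. By Markov's inequality, we can choose the coordinates in Subsection \ref{ss:dec} so that the values of $T_\phi$ for the two axes have sum at most $4T$. An interval of the third kind satisfies $\int w^{-1/2}dx\geq(e^2\tau)^{-1/2}$, and each chord is used by at most two walls. So $\nu\leq8eT\sqrt\tau$. Apply \eqref{eq:key} with $\tau=\min\{k/(3|\Sigma|),\,(k/(24eT))^2\}$.
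\end{proof}

\begin{rem}
For a Lipschitz polygon with $m$ sides, the vertices determine decompositions into $O(m)$ strips of affine width. The same proof then gives \eqref{eq:main} for all $k\geq Cm$.
\end{rem}

\section{Example to show that the condition on $k$ is necessary}\label{s:4}

We construct domains with of the order of $d^2$ small eigenvalues that are not explained by strips. To rule out thin strips we use the following observation.

\begin{lemma}\label{lem:convex}
Suppose that $\Omega$ has diameter at most $R$ and is a union of open convex sets, each containing a disc of radius $r$. Then $\tau_k(\Omega)\geq r/R^2$ for all $k$.
\end{lemma}
\begin{proof}
Let $S$ be a strip over an interval of length $\ell\leq R$, and let $p\in S$ lie over the midpoint. Take one of the convex sets containing $p$, and shrink it towards $p$ by the factor $\ell/(2R)$. The result is a connected subset of $\Omega$ that contains $p$ and lies within distance less than $\ell/2$ of $p$. It therefore lies in $S$. It contains a disc of radius $r\ell/(2R)$, so $\theta(S)\geq r/(R\ell)\geq r/R^2$.
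\end{proof}

\begin{ex}\label{ex:chess}
For $n\geq2$ and small $\epsilon>0$, let $\Omega_\epsilon$ be the union of the squares
$$Q_{ij}=(i-\epsilon,i+1+\epsilon)\times(j-\epsilon,j+1+\epsilon),\qquad0\leq i,j<n,\quad i+j\text{ even}.$$
This is a connected Lipschitz domain. Its boundary $\Sigma_\epsilon$ lies on $d=4(n+1)$ lines. By Lemma \ref{lem:convex}, for all $k\geq1$,
$$\min\{k/|\Sigma_\epsilon|,\ \tau_k(\Omega_\epsilon)\}\geq c/n^2 .$$

Let $\varphi(t)$ equal $0$ for $t\leq2\epsilon$, equal $1$ for $t\geq\frac14$, and be affine in $\log t$ in between. Let $f_{ij}=\varphi(\operatorname{dist}(\cdot,\Z^2))$ on $Q_{ij}$ and $f_{ij}=0$ elsewhere. The squares overlap only within distance $2\epsilon$ of $\Z^2$. So the $f_{ij}$ lie in $H^1(\Omega_\epsilon)$ and have disjoint supports. Each has energy at most $C/\log(1/\epsilon)$, and its $L^2$ norms on $\Omega_\epsilon$ and on $\Sigma_\epsilon$ are at least $c$. Hence
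$$\sigma_k(\Omega_\epsilon)\to0\quad\text{and}\quad\mu_k(\Omega_\epsilon)\to0\quad\text{as }\epsilon\to0,\qquad\text{for all }k<n^2/2 .$$
\end{ex}

The area and the perimeter stay bounded as $\epsilon\to0$. So the quantity $d^2\log^2d$ cannot be replaced by $o(d^2)$ in Theorem \ref{thm:S} or in Theorem \ref{thm:N}.

\section{An obstruction to lower bounds via the intersection index}\label{s:5}

In the upper bounds of \cite{CG,CDES}, the degree enters only through the intersection index. The next example shows that the lower bounds behave differently.

\begin{ex}
Fix $m\geq3$. Let $\Omega_\epsilon$ be the unit disc with a closed regular $m$-gon removed, the vertices of which lie on the concentric circle of radius $1-\epsilon$. The boundary $\Sigma_\epsilon$ consists of two convex curves. So its intersection index is $4$ and its length is at most $4\pi$. The domain is the union of $m$ circular segments, each containing a disc of radius $c/m^2$. By Lemma \ref{lem:convex}, $\tau_k(\Omega_\epsilon)\geq c/m^2$.

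The radial segments of length $\epsilon$ issuing from the vertices divide $\Omega_\epsilon$ into $m$ parts. As in Example \ref{ex:chess}, multiply the indicator function of each part by a logarithmic cut-off around the vertices, now between the radii $2\epsilon$ and $1/m$. This shows that $\sigma_{m-1}(\Omega_\epsilon)$ and $\mu_{m-1}(\Omega_\epsilon)$ tend to $0$ as $\epsilon\to0$.
\end{ex}

Since $m$ is arbitrary, neither Theorem \ref{thm:S} nor Theorem \ref{thm:N} holds with a function of the intersection index in place of $d^2\log^2d$.

\end{document}
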